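# The Beurling–Domar criterion without translation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the regular algebras $L^p_w(G)$, $1\le p<\infty$, on a σ-compact locally compact abelian group, with no assumption on the weight. The criterion holds for every solid convolution algebra in which $C_c(G)$ is dense, and it fails for $p=\infty$. We also determine exactly how slowly the weight of a regular algebra can grow. On non-abelian groups we obtain regularity under a Beurling–Domar condition, and we answer a question of Kuznetsova and Molitor-Braun on symmetry.

## 1. Introduction

Throughout, $G$ is a σ-compact unimodular locally compact group. We write $|E|$ for Haar measure and $1_E$ for an indicator function. The letter $K$ denotes a compact symmetric neighbourhood of the identity, and $K^n$ is its $n$-fold product (or sum).

A *weight* is any measurable $w:G\to(0,\infty)$. We put $L^p_w=\{f:fw\in L^p(G)\}$ and $1/p+1/q=1$. For abelian $G$ and $1<p<\infty$, σ-compactness is necessary for $L^p_w$ to be a convolution algebra [K2]. A commutative Banach algebra is *regular* if its Gelfand transforms separate points from closed sets in its spectrum.

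### Previous results

Beurling [Be] and Domar [Do] proved that, for abelian $G$ and submultiplicative $w\ge1$, the algebra $L^1_w$ is regular if and only if $\sum_{n\ge1} n^{-2}\log^+w(nx)<\infty$ for all $x$.

Kuznetsova [K3] extended this to $p>1$, for algebras that are **translation invariant** and contained in $L^1$. Non-invariant algebras exist even for continuous weights [K2], and for these [K3] gives a criterion only on $\mathbb R$. She also constructed regular algebras on all σ-compact abelian groups. Her weights satisfy $w(nx)=O(n^{2k/q})$ on $\mathbb R^k$ and $\mathbb Z^k$. On $\bigoplus_{\mathbb N}\mathbb Z$ the exponent her construction gives depends on $x$.

Kuznetsova and Molitor-Braun [KM], following [DLM], treated compactly generated groups of polynomial growth. They assume that $w$ is symmetric and submultiplicative and that $w^{-q}*w^{-q}\le w^{-q}$. They prove ∗-regularity and the weak Wiener property when
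$$\sum_{n\ge3} n^{-2}(\log\log n)\log\sup_{K^n}w<\infty .$$
They leave two problems open:

* to treat non-submultiplicative weights;
* to decide whether the GRS condition $w(x^n)^{1/n}\to1$ implies that $L^p_w$ is symmetric, as it does for $p=1$ [FGLLM, FGL].

Symmetry for special classes of weights, and regularity on locally elliptic groups, were obtained for Orlicz algebras in [OS, Ca].

### New results

A *solid algebra* is a Banach space $A$ of classes of measurable functions on $G$ such that:

* **(A1)** if $f\in A$, $g$ is measurable and $|g|\le|f|$, then $g\in A$ and $\|g\|\le\|f\|$;
* **(A2)** $A$ contains an almost everywhere positive function;
* **(A3)** $|f|*|g|\in A$ for all $f,g\in A$;
* **(A4)** $C_c=C_c(G)$ is dense in $A$.

Every convolution algebra $L^p_w$ with $1\le p<\infty$ is solid (see §2). We call $A$ *self-adjoint* if it is closed under $f^*(x)=\overline{f(x^{-1})}$. We use two growth conditions:
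$$\sum_{n\ge1}n^{-2}\log^+\|1_{K^n}\|<\infty\quad\text{for every }K,\tag{D}$$
$$\|1_{K^n}\|^{1/n}\to1\quad\text{for every }K.\tag{S}$$
For abelian $G$, fix a compact symmetric neighbourhood $V$ of $0$ and put
$$W(x)=\|1_{x+V}\| .$$

**Theorem 1.** *Let $G$ be abelian and let $A$ be a solid algebra.*

*(a) $A$ is regular if and only if*
$$\sum_{n\ge1}\frac{\log^+\big(W(nx)W(-nx)\big)}{n^2}<\infty\quad\text{for every }x\in G.\tag{1}$$
*In that case its spectrum is homeomorphic to $\widehat G$, and the elements with compactly supported Gelfand transform are dense.*

*(b) Let $A=L^p_w$, $1\le p<\infty$. For each $x$, the series*
$$\sum_{n\ge1}\frac{\log^+\big(w(y+nx)\,w(y-nx)\big)}{n^2}$$
*either converges for almost every $y$ or diverges for almost every $y$. The algebra is regular if and only if the first alternative holds for every $x$.*

*(c) If $A\subset L^1$, the factors $W(-nx)$ and $w(y-nx)$ may be omitted, and regularity is also equivalent to (D).*

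For continuous submultiplicative $w$ we have $W\asymp w$, so Theorem 1 contains the criterion of [K3].

An abelian $G$ can be written as $\mathbb R^d\times H$, where $H$ has a compact open subgroup $E$ [HR, 24.30]. Put $\kappa=d$ if $H/E$ is a torsion group, and $\kappa=d+1$ otherwise.

**Theorem 2.** *Let $G$ be abelian, $1<p<\infty$, and let $\tau:\mathbb N\to[1,\infty)$ be nondecreasing. The following are equivalent, where the implied constants may depend on $x$.*

*(i) Either $\kappa=0$, or $\sum_n n^{\kappa-1}\tau(n)^{-q}<\infty$.*

*(ii) There is a continuous, even, submultiplicative $w$ such that $L^p_w$ is a regular algebra and $w(nx)=O(\tau(n))$ for every $x$.*

*(iii) Some algebra $L^p_w$ satisfies $W(nx)=O(\tau(n))$ for every $x$.*

Thus the critical exponent is $\kappa/q$. For example, every countable discrete abelian group, whatever its rank, carries a regular algebra with $w(nx)=O((n\log^2n)^{1/q})$.

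In the remaining results $G$ need not be abelian, and $\widehat G$ is its unitary dual.

**Theorem 3.** *(a) Let $A$ be a solid algebra satisfying (D). Then $A\subset L^1$, and:*

* *for every closed $F\subset\widehat G$ and $\pi\in\widehat G\setminus F$, there is $f\in A$ with $\pi(f)\ne0$ and $\rho(f)=0$ for all $\rho\in F$;*
* *every proper closed two-sided ideal lies in a primitive ideal (the weak Wiener property);*
* *if $A$ is self-adjoint, it is ∗-regular: the natural map $\operatorname{Prim}C^*(G)\to\operatorname{Prim}_*A$ is a homeomorphism.*

*(b) For $1<p<\infty$, the group $G$ carries a self-adjoint algebra $L^p_w$ satisfying (D) if and only if $\sum n^{-2}\log^+|K^n|<\infty$ for every $K$.*

Part (a) removes from [KM] the factor $\log\log n$, submultiplicativity, the condition on $w^{-q}$, compact generation and polynomial growth. I do not claim that (D) is necessary for ∗-regularity on non-abelian groups.

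Call $G$ *FC-hypercentral* if every nontrivial quotient by a closed normal subgroup has a nontrivial element with relatively compact conjugacy class. Nilpotent groups have this property. So do compactly generated groups of polynomial growth. Indeed, by [Lo, Theorem 1] they have a finite series of closed normal subgroups $G=G_0\supset\dots\supset G_m=\{1\}$ such that all elements of $G_i/G_{i+1}$ have relatively compact conjugacy classes in $G/G_{i+1}$.

**Theorem 4.** *(a) If $G$ is FC-hypercentral, every solid algebra satisfying (S) is an inverse-closed subalgebra of $L^1(G)$, after units are adjoined.*

*(b) Let $G$ be compactly generated and of polynomial growth. A self-adjoint solid algebra is symmetric if and only if it satisfies (S). If it satisfies (D), every proper closed two-sided ideal is annihilated by some $\pi\in\widehat G$ (the Wiener property).*

For the weights of [KM], the GRS condition is equivalent to $\sup_{K^n}w^{1/n}\to1$ [FGL], which implies (S). So Theorem 4(b) answers their symmetry question affirmatively.

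Section 7 shows that (A4) cannot be omitted from Theorem 1 or Theorem 4(a).

## 2. Preliminaries

Assume (A1)–(A3). Convolution is then bounded. Otherwise there would be $f_n,g_n\ge0$ of norm at most $2^{-n}$ with $\|f_n*g_n\|\ge n$, although $(\sum f_n)*(\sum g_n)$ dominates every $f_n*g_n$. We rescale the norm so that $\|f*g\|\le\|f\|\|g\|$. The same argument shows that positive linear maps from $A$ to a Banach lattice are bounded.

There is an almost everywhere positive $f\in A\cap L^1\cap L^\infty$, and $f*f$ is continuous and everywhere positive. Hence $1_K\in A$ for all $K$ (compare [K2, Lemma 2.1]). Consequently, uniform convergence with supports in a fixed compact set implies convergence in $A$.

For $A=L^p_w$ with $p<\infty$, this shows that $w^p$ is locally integrable, so (A4) holds.

From now on $A$ is a solid algebra, $A'$ is its dual and $r_A$ is its spectral radius. For $g\in C_c$ we write $g_y(x)=g(xy^{-1})$ and $(\delta_y*g)(x)=g(y^{-1}x)$. Both depend continuously on $y$ in $A$, and $(g_x)_y=g_{xy}$.

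**Lemma 5.** *For $s\in A'$, $g\in C_c$ and $h\in A$,*
$$s(g*h)=\int h(y)\,s(g_y)\,dy,$$
*and the integral converges absolutely.*

*Proof.* If $h$ is bounded and compactly supported, then $g*h=\int h(y)g_y\,dy$ in $A$, so the formula holds. Multiplying $h$ by a function of modulus one gives $\int|h(y)s(g_y)|\,dy\le\|s\|\|g\|\|h\|$. By monotone convergence this bound holds for all $h\in A$. Both sides of the formula are therefore continuous in $h$, and (A4) applies. ∎

**Lemma 6.** *(D) implies (S), and (S) implies $\|f\|_1\le\|f\|$ for all $f\in A$.*

*Proof.* The sequence $a_n=\log^+\|1_{K^n}\|$ is nondecreasing, so $a_n/n\le\sum_{m\ge n}a_m/m^2$. This gives the first claim.

If $f\ge0$ is bounded and supported in $K$, then $f^{*n}*1_{K^{n+1}}\ge\|f\|_1^n\,1_K$. Take norms and $n$-th roots to get $\|f\|_1\le\|f\|$. Monotone convergence gives the general case. ∎

**Lemma 7.** *If $A$ is self-adjoint and $\pi$ is a ∗-representation of $A$, then $\|\pi(h)\|\le\|h\|_1$ for $h\in C_c$.*

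*Proof.* The representation $\pi$ is automatically continuous. Since $(\delta_x*h)^**(\delta_x*h)=h^**h$, we have $\|\pi(\delta_x*h)\|=\|\pi(h)\|$. Applying $\pi$ to $h^**h=\int h^*(x)\,\delta_x*h\,dx$ gives $\|\pi(h)\|^2\le\|h\|_1\|\pi(h)\|$. ∎

## 3. Proof of Theorem 3(a)

We adapt Dixmier's functional calculus [Di]. By Lemma 6, (S) holds and $A\subset L^1$ continuously. Let $\lambda$ be the left regular representation.

**A growth estimate.** Fix $K$ and put
$$M(t)=1+\|1_{K^{\lceil15|t|\rceil+2}}\|.$$
Let $g=g_1*g_2$, where $g_1,g_2\in C_c$ are supported in $K$. For $h=h^*\in C_c$ supported in $K$ with $\|h\|_1\le1$, define
$$U_{h,g}(t)=\sum_{k\ge0}\frac{(it)^k}{k!}\,h^{*k}*g .$$
Since $|h^{*k}*g|\le\|g\|_\infty1_{K^{k+2}}$, condition (S) gives $\|h^{*k}*g\|\le C_g2^k$, uniformly in $h$. So the series converges in $A$.

Also $U_{h,g}(t)=(e^{it\lambda(h)}g_1)*g_2$, whence $\|U_{h,g}(t)\|_\infty\le\|g_1\|_2\|g_2\|_2$. Put $m=\lceil15|t|\rceil$ and use this bound on $K^{m+2}$. Outside $K^{m+2}$ only the terms with $k>m$ contribute, and for these $(2|t|)^k/k!\le(2e|t|/k)^k\le e^{-k}$. Thus
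$$\|U_{h,g}(t)\|\le C'_g\,M(t),\quad\text{uniformly in }h.\tag{2}$$

**Cut-off functions.** Let $\mathcal F$ consist of the functions
$$\varphi(\xi)=\int_{\mathbb R} a_\varphi(t)e^{it\xi}dt\quad\text{with}\quad\int|a_\varphi(t)|(1+t^2)M(t)\,dt<\infty .$$
For any compact interval and any neighbourhood of it, some $\varphi\in\mathcal F$ equals $1$ on the interval and $0$ outside the neighbourhood. We recall the classical construction of Paley and Wiener.

Put $b_j=e2^{-j}$ and $m_j=\lceil\log M(2^{j+1})\rceil+3j$. By (D) and Cauchy condensation, $\sum b_jm_j<\infty$. The product
$$\prod_{j\ge J}\Big(\frac{\sin b_jt}{b_jt}\Big)^{m_j}$$
is the Fourier transform of a probability measure supported in $|\xi|\le\sum_{j\ge J}b_jm_j$. For $2^j\le|t|<2^{j+1}$ and $j\ge J$, its modulus is at most $e^{-m_j}\le e^{-3j}/M(t)$. Since $e^3>8$, it is integrable against $(1+t^2)M(t)$. Take $J$ large and convolve this measure with the indicator of a slightly larger interval.

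For $\varphi\in\mathcal F$, (2) allows us to define
$$v(\varphi,h,g)=\int a_\varphi(t)\,U_{h,g}(t)\,dt\in A.$$
Every unitary representation $\rho$ of $G$ satisfies
$$\rho\big(v(\varphi,h,g)\big)=\varphi(\rho(h))\,\rho(g).\tag{3}$$

**Separation.** Let $F$ be closed and $\pi\notin F$. Some self-adjoint element of $C^*(G)$ is annihilated by all $\rho\in F$ but not by $\pi$. Approximating it and rescaling, we find $h=h^*\in C_c$ with $\|h\|_1\le1$ and
$$c:=\sup_{\rho\in F}\|\rho(h)\|<\|\pi(h)\|.$$
Take $K\supset\operatorname{supp}h$. Choose $\varphi\in\mathcal F$ vanishing on $[-c,c]$ and equal to $1$ at a spectral value of $\pi(h)$ of maximal modulus. By (3), $f=v(\varphi,h,h*h)$ has the required properties.

If $A$ is self-adjoint, Lemma 7 shows that its ∗-representations extend to $L^1(G)$. So the continuous map $\operatorname{Prim}C^*(G)\to\operatorname{Prim}_*A$ is onto. By the separation property it is injective and closed.

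**Ideals.** Let $I$ be a closed two-sided ideal contained in no primitive ideal, so that $A/I$ is radical. We show $I=A$.

Take $K,g,h$ as in (2). Choose $\varphi,\psi\in\mathcal F$ with $\varphi(1)=1$, $\psi=1$ on $\operatorname{supp}\varphi$, and $\psi=0$ near $0$. Put $v=v(\varphi,h,g)$ and
$$z=-\int a_\psi(t)\int_0^t(t-s)\,U_{h,h*h}(s)\,ds\,dt\in A.$$
We have $-\xi^2\int_0^t(t-s)e^{is\xi}ds=e^{it\xi}-1-it\xi$ and $\psi(0)=\psi'(0)=0$. Hence $\lambda(z)=\psi(\lambda(h))$. Since $\lambda$ is faithful on $L^1$, (3) gives $z*v=v$. As $z$ is quasinilpotent modulo $I$, it follows that $v\in I$.

Now take $h\ge0$ with $\int h=1$, and let its support shrink to the identity. For each $k$ we have $h^{*k}*g\to g$ in $A$. By the bound $C_g2^k$, we get $U_{h,g}(t)\to e^{it}g$ locally uniformly in $t$. By (2), $v\to\varphi(1)g=g$. So $g\in I$. The products $g_1*g_2$ are dense in $A$, so $I=A$. ∎

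If $G$ is abelian, the transforms $\hat v=\varphi(\hat h)\hat g$ in the last step have compact support. So in that case (D) also implies that the elements with compactly supported Fourier transform are dense.

## 4. Proof of Theorem 1

### Step 1. The function $W$ is submultiplicative up to a constant

For $f\in A$,
$$|f|*1_{K+K}\ \ge\ \Big(\int_{x+K}|f|\Big)\,1_{x+K}.$$
Hence $\|1_{x+K}\|\int_{x+K}|f|\le\|1_{K+K}\|\,\|f\|$. We may enlarge $K$ so that $K\supset V$. Using this inequality first for general $f$ and then for $f=1_{x+V}$, we get
$$\int_{x+K}|f|\le\frac{C_K\|f\|}{W(x)},\qquad \|1_{x+K}\|\le C_KW(x).\tag{4}$$
Apply the first inequality at $x+y$, with $K=V+V$ and $f=1_{x+V}*1_{y+V}$. This gives
$$W(x+y)\le C\,W(x)W(y).\tag{5}$$

### Step 2. Reduction to $A\subset L^1$

For $L^p_w$ this reduction is in [K1]. Let $U$ be the interior of $V$. The continuous function $1_U*1_U$ is positive on $U+U\supset\overline U$, so $1_U*1_U\ge c1_U$ for some $c>0$. Thus $r_A(1_U)\ge c$, and $A$ has a character.

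Let $s$ be any character. Choose $g\in C_c$ with $s(g)=1$ and put $\zeta(y)=s(g_y)$. Since $g_x*g_y=g*g_{x+y}$, the function $\zeta$ is a continuous homomorphism $G\to\mathbb C^\times$. Lemma 5 and (A1) give
$$s(f)=\int f\zeta,\qquad\int|f\zeta|\le\|f\|,\qquad|\zeta(x)|^n\int_V|\zeta|\le W(nx).\tag{6}$$

The map $f\mapsto|\zeta|f$ is an isomorphism of $A$ onto a solid algebra contained in $L^1$, with the transported norm. It replaces $W$ by a function comparable to $W/|\zeta|$, so it does not affect (1).

In Steps 3 and 4 we may therefore assume $A\subset L^1$. The inclusion is bounded, so $\inf W>0$. By (5), a constant multiple $\omega$ of $W$ is submultiplicative and at least $1$. Condition (1) becomes
$$\sum_{n\ge1}n^{-2}\log\omega(nx)<\infty\quad\text{for every }x.\tag{7}$$

The natural map from $\widehat G$ to the spectrum of $A$ is injective. By the Riemann–Lebesgue lemma it extends continuously to the one-point compactifications. It therefore identifies $\widehat G$ with a closed subset of the spectrum.

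### Step 3. Condition (7) implies (D), and (D) implies regularity

Fix $x$ and put $a_k=\log\omega(kx)\ge0$ for $k\in\mathbb Z$. Averaging $a_k\le a_{k+j}+a_{-j}$ over $1\le j\le n$ gives
$$\max_{0\le k\le n}a_k\le\frac1n\sum_{0<|j|\le2n}a_j .$$
So (7), applied to $\pm x$, implies $\sum_n n^{-2}\max_{0\le k\le n}a_k<\infty$.

Given $K$, choose $x_1,\dots,x_m$ with $K+K\subset\{x_1,\dots,x_m\}+K$. Then $K^n$ is covered by the sets $k_1x_1+\dots+k_mx_m+K$ with $0\le k_i\le n$. By (4),
$$\|1_{K^n}\|\le C(n+1)^m\prod_{i=1}^m\max_{0\le k\le n}\omega(kx_i).$$
This proves (D).

Now assume (D). Then (S) and (6) give $|\zeta|\le1$, and hence $|\zeta|=1$, for every character. So the spectrum is $\widehat G$. Section 3 gives regularity and the density assertion.

### Step 4. Regularity implies (7)

Fix $x$ and let $\Omega=\{\gamma\in\widehat G:|\gamma(x)-1|<1/2\}$. By regularity there is $f\in A$ with $\int f\ne0$ and $\hat f=0$ outside $\Omega$.

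The function $g=f*1_V*1_V$ is continuous, integrable and nonzero, and $\hat g\in L^1(\widehat G)$. By (4), $|g|\le C/\omega$ everywhere. Choose $y$ with $g(y)\ne0$. For $\gamma\in\Omega$ write $\gamma(x)=e^{i\theta(\gamma)}$ with $|\theta(\gamma)|<1$, and put
$$\Phi(z)=\int_\Omega\hat g(\gamma)\,\gamma(y)\,e^{iz\theta(\gamma)}\,d\gamma .$$
Fourier inversion gives $\Phi(n)=g(y+nx)$, so $|\Phi(n)|\le C/\omega(nx)$.

The function $\Phi$ is entire, nonzero, of exponential type and bounded on $\mathbb R$. Every such function satisfies [Ko, Chapter III]
$$\int_{\mathbb R}\frac{\big|\log|\Phi(t)|\big|}{1+t^2}\,dt<\infty.\tag{8}$$

We now estimate $\Phi$ between the integers. Let $\Delta\Phi(z)=\Phi(z+1)-\Phi(z)$ and $L=\omega(-x)$. Since $|e^{i\theta}-1|<1/2$ on $\Omega$, and $\omega(nx)\le L^k\omega((n+k)x)$, we have the two bounds
$$|\Delta^j\Phi(n)|\le C2^{-j},\qquad|\Delta^j\Phi(n)|\le\frac{C(1+L)^j}{\omega(nx)} .$$
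Choose $0<\delta<1$ with $\beta:=2^{\delta-1}(1+L)^\delta<1$. A weighted geometric mean of the bounds gives $|\Delta^j\Phi(n)|\le C\beta^j\omega(nx)^{-\delta}$.

For $0\le s\le1$ we have $e^{is\theta}=\sum_j\binom sj(e^{i\theta}-1)^j$ uniformly on $\Omega$, and $|\binom sj|\le1$. Therefore
$$|\Phi(n+s)|=\Big|\sum_{j\ge0}\binom sj\Delta^j\Phi(n)\Big|\le C'\omega(nx)^{-\delta}.$$
Together with (8), this gives (7). We have proved (a), and the statements of (c) about $W$ and (D).

### Step 5. The criterion in terms of $w$

Let $A=L^p_w$, not necessarily contained in $L^1$. Hölder's inequality and the second bound in (4) give $\int_Kw(y+z)\,dy\le CW(z)$. The first bound in (4), with $f=w^{-1}1_{z+K}$, gives $\int_Kw(y+z)^{-1}dy\le C/W(z)$. Since $|\log a|\le a+1/a$,
$$\sup_{z\in G}\int_K|\log w(y+z)-\log W(z)|\,dy<\infty\quad\text{for every }K.$$
So for every $x$ and almost every $y$,
$$\sum_{n\ne0}n^{-2}\,|\log w(y+nx)-\log W(nx)|<\infty .$$
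For such $y$, the series in (b) converges exactly when the series in (1) does. The same holds for their one-sided versions. This proves (b) and the rest of (c). ∎

## 5. Constructions

We use a device from [K2, Theorem 1.1]. If $f>0$ and $\int f=1$, then
$$u=\sum_{k\ge1}k^{-2}f^{*k}\tag{9}$$
is integrable and $u\ge f$. Moreover $u*u\le Cu$, because $\sum_{i+j=k}i^{-2}j^{-2}\le Ck^{-2}$. By Hölder's inequality, $L^p_w$ is then an algebra for $w=u^{-1/q}$. This is Wermer's criterion [We].

### Proof of Theorem 2

Put $\Gamma=H/E$, a countable group, and normalize $|E|=1$. Write $\dot h$ for the image of $h\in H$ in $\Gamma$.

**(i)⇒(ii).** If $\kappa=0$, put $b\equiv1$. Otherwise put
$$b(s)=\sum_{m\ge1}m^{-1}\tau(m)^{-q}(1+s/m)^{-\kappa-1},\qquad s\ge0,$$
so that $\int_0^\infty s^{\kappa-1}b(s)\,ds<\infty$ by (i). In both cases $b$ is bounded and nonincreasing, and $b(s')\le(1+|s-s'|)^{\kappa+1}b(s)$.

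Let $\sigma(n)=\min\{\tau(n),n^{(\kappa+1)/q}\}$. For every $a\ge0$ there is $c_a>0$ with
$$b(an)\ge c_a\,\sigma(n)^{-q}\qquad(n\ge1).$$
For $\kappa\ge1$ this follows by keeping either the terms $n/2\le m\le n$ or the term $m=1$.

Choose an even summable function $\varepsilon:\Gamma\to(0,\infty)$. For $(t,h)\in\mathbb R^d\times H$, define
$$f(t,h)=\begin{cases}\varepsilon(\dot h)\,b(|t|)&\text{if $\Gamma$ is torsion,}\\[4pt]
\displaystyle\sum_{(y,n)\in\Gamma\times\mathbb Z,\ ny=\dot h}\varepsilon(y)\,b(|t|+|n|)&\text{otherwise.}\end{cases}$$
Its integral is $\|\varepsilon\|_1\int b(|t|)\,dt$ in the first case and $\|\varepsilon\|_1\sum_n\int b(|t|+|n|)\,dt$ in the second. In each case this is finite by the definition of $\kappa$. Rescale so that $\int f=1$.

The function $f$ is even and positive, and $f(nx)\ge c_x\sigma(n)^{-q}$ for each $x=(t,h)$. In the first case this holds because $n\dot h$ takes finitely many values. In the second it follows from the term $(\dot h,n)$.

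Furthermore,
$$f(x+(t,\eta))\le(1+|t|)^{\kappa+1}f(x)\qquad(x\in G,\ t\in\mathbb R^d,\ \eta\in E).$$
The function $u$ of (9) inherits this inequality. Being integrable, it is therefore finite and continuous. With $Q=\{|t|\le1\}\times E$, we get
$$Cu(x+y)\ge\int_Qu(x+z)\,u(y-z)\,dz\ge c\,u(x)u(y).$$
So a constant multiple $w$ of $u^{-1/q}$ is continuous, even and submultiplicative, and $L^p_w$ is an algebra. Finally, $w(nx)=O(\sigma(n))$ and $W\le W(0)\,w$. Since $\sigma$ grows at most polynomially, Theorem 1 gives regularity.

**(ii)⇒(iii).** This follows from $W\le W(0)\,w$.

**(iii)⇒(i).** Suppose that $\kappa\ge1$ and the series diverges. Then $\tau(n)\le n^{\kappa+1}$ for infinitely many $n$, so $|\zeta|=1$ in (6). Thus $L^p_w\subset L^1$, that is, $w^{-q}\in L^1$. Hölder's inequality gives $W(x)^{-q}\le C\int_{x+V}w^{-q}$, so $W^{-q}\in L^1$.

If $\Gamma$ is torsion, put $y=0$. Otherwise choose $y\in H$ with $\dot y$ of infinite order. The function $W$ is continuous, so the sets
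$$\{t\in\mathbb R^d: W(nt,ny)\le m\tau(n)\text{ for all }n\ge1\},\qquad m\in\mathbb N,$$
are closed. They cover $\mathbb R^d$, so one of them contains a compact set $B$ of positive measure. If $d\ge1$ we may take $B\subset\{1\le|t|<2\}$. If $d=0$, then $B$ is a point of measure one.

By (4), $W\le C\tau(n)$ on the set $P_n=\{nt:t\in B\}\times(ny+E)$, which has measure $n^d|B|$.

If $\Gamma$ is not torsion, the $P_n$ are disjoint, so $\sum n^d\tau(n)^{-q}<\infty$. If $\Gamma$ is torsion, then $\kappa=d\ge1$ and the $P_{2^j}$ are disjoint. Hence $\sum_j2^{jd}\tau(2^j)^{-q}<\infty$, and monotonicity gives $\sum n^{d-1}\tau(n)^{-q}<\infty$. Both cases contradict divergence. ∎

### Proof of Theorem 3(b)

Necessity follows from Lemma 6, which gives $|K^n|\le\|1_{K^n}\|$.

For sufficiency, choose $K_1\subset K_2\subset\cdots$ whose interiors cover $G$. Put
$$f=c\sum_{j,n\ge1}2^{-j}n^{-2}\,|K_j^n|^{-1}\,1_{K_j^n},$$
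with $c$ chosen so that $\int f=1$. The function $u$ of (9) is positive, bounded and symmetric. So $w=u^{-1/q}$ defines a self-adjoint algebra. Since $u\ge f$, we have $\|1_{K_j^n}\|\le C_jn^{2/q}|K_j^n|$, and (D) follows. ∎

## 6. Proof of Theorem 4

The proof of (a) combines a Perron–Frobenius argument with an induction over normal subgroups. Such an induction appears in Ludwig's work on $L^1$-algebras [Lu]. For the link between growth and nonzero fixed points, compare [Je].

### Part (a)

By Lemma 6, $A\subset L^1$. It suffices to prove
$$r_A(f)\le\|f\|_1\qquad(f\in A).\tag{10}$$
Indeed, suppose $\mu-f$ is invertible in the unitization of $L^1$. Approximate its inverse by some $b\in\mu^{-1}+A$. Then $1-b(\mu-f)$ and $1-(\mu-f)b$ lie in $A$ and have $L^1$-norm less than $1$. By (10), $\mu-f$ is invertible in the unitization of $A$.

Since $r_A(f)\le r_A(|f|)$, we may assume $f\ge0$ and $r:=r_A(f)>0$. Define
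$$\mathcal C=\{s\in A':\ s\ge0,\ \ s(h*f)\ge r\,s(h)\text{ for all }0\le h\in A\},$$
$$\mathcal K=\{s\in\mathcal C:\ \|s\|\le1,\ s(f)\ge r/2\}.$$
The set $\mathcal K$ is weak\* compact and does not contain $0$. We will show that it contains a multiple of Haar measure.

**Step 1: $\mathcal C\ne\{0\}$.** Let $\mu$ be a spectral value of $f$ with $|\mu|=r$. It is a boundary point of the spectrum, so $\mu-f$ is not left invertible. Hence the modular left ideal $\{\mu h-h*f:h\in A\}$ is proper, and so is its closure.

There is therefore a nonzero $\psi\in A'$ with $\psi(h*f)=\mu\psi(h)$ for all $h$. Its lattice modulus, given for $h\ge0$ by $|\psi|(h)=\sup_{|k|\le h}|\psi(k)|$, belongs to $\mathcal C$.

**Step 2: normalization.** For $0\ne s\in\mathcal C$, use (A4) to choose $0\le k\in C_c$ with $\|k\|\le1$ and $s(k)\ge\|s\|/2$. Put
$$\tilde s(h)=s(k*h)/\|s\| .$$
Then $\tilde s\in\mathcal C$, $\|\tilde s\|\le1$, and $\tilde s(f)\ge r\,s(k)/\|s\|\ge r/2$. So $\tilde s\in\mathcal K$, and in particular $\mathcal K\neq\emptyset$.

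**Step 3: a maximal subgroup.** For a closed normal subgroup $N$, let $\mathcal K_N$ be the compact set of $s\in\mathcal K$ such that $s(\delta_z*h)=s(h)$ for all $z\in N$ and $h\in C_c$. The stabilizer of any $s$ in this sense is a closed subgroup. By compactness and Zorn's lemma, there is a maximal $N$ with $\mathcal K_N\ne\emptyset$.

**Step 4: $N=G$.** Suppose not. Then $G/N$ has a compact, symmetric, conjugation-invariant subset that properly contains the identity. Let $T\subset G$ be its preimage, and write $T=NQ$ with $Q$ compact.

Take $s\in\mathcal K_N$ and $0\le g\in C_c$ with $s(g)>0$. The function $\phi(y)=s(g_y)$ is continuous, nonnegative and nonzero. Lemma 5, applied to $g_x$, gives
$$\int\phi(xy)f(y)\,dy=s(g_x*f)\ge r\,\phi(x).\tag{11}$$
For $z\in N$ and $h\in C_c$, normality of $N$ gives
$$s(g*\delta_z*h)=\int g(x)\,s(\delta_{xzx^{-1}}*\delta_x*h)\,dx=s(g*h).$$
So $\phi(zy)=\phi(y)$, by Lemma 5.

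For $\epsilon>0$ define the lower semicontinuous function
$$\phi_\epsilon(y)=\sup_{n\ge1}\ \sup_{x\in T^n}e^{-\epsilon n}\phi(xy).$$
It satisfies
$$\phi_\epsilon(ty)\le e^\epsilon\phi_\epsilon(y)\qquad(t\in T).\tag{12}$$

We check that $s_\epsilon(h)=\int h\phi_\epsilon$ is a bounded functional on $A$. Since $T^n=NQ^n$, the inner supremum may be taken over $Q^n$. Take $K\supset Q\cup\operatorname{supp}g$, and choose $k_n\in C_c$ with $1_{K^{n+1}}\le k_n\le1_{K^{n+2}}$. For $x\in Q^n$ we have $g_x\le\|g\|_\infty k_n$, and so $\phi(xy)\le\|g\|_\infty\,s((k_n)_y)$. By Lemma 5,
$$\int|h|\,\phi_\epsilon\le\|g\|_\infty\,\|h\|\sum_{n\ge1}e^{-\epsilon n}\|1_{K^{n+2}}\| ,$$
and the series converges by (S).

Inequality (11) between $\int\phi(xy)f(y)\,dy$ and $r\phi(x)$ passes to left translates, positive multiples and suprema. So it holds for $\phi_\epsilon$, and Tonelli's theorem gives $s_\epsilon\in\mathcal C$. Also $s_\epsilon\ne0$, since $\phi_\epsilon\ge e^{-\epsilon}\phi$.

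Form $\tilde s_\epsilon\in\mathcal K$ as in Step 2, with a function $k$ that depends on $\epsilon$. Let $t\in T$ and $0\le h\in C_c$. We have $xty=(xtx^{-1})xy$ with $xtx^{-1}\in T$, so (12) gives
$$\tilde s_\epsilon(\delta_t*h)=\|s_\epsilon\|^{-1}\iint k(x)\,h(y)\,\phi_\epsilon(xty)\,dx\,dy\le e^\epsilon\,\tilde s_\epsilon(h).$$

Let $s_0\in\mathcal K$ be a weak\* cluster point of $\tilde s_\epsilon$ as $\epsilon\to0$. Then $s_0(\delta_t*h)\le s_0(h)$, and equality holds because $T=T^{-1}$. So $s_0$ is invariant under the closed subgroup generated by $T$. This subgroup is normal and strictly contains $N$, which contradicts maximality.

**Conclusion.** Any $s\in\mathcal K_G$ is a positive multiple of Haar measure on $C_c$, and hence on $A$. The inequality $s(h*f)\ge r\,s(h)$ then gives $\|f\|_1\ge r$. This proves (10). ∎

### Part (b)

The algebra $L^1(G)$ is symmetric [Lo]. So (S) and part (a) imply that $A$ is symmetric.

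Conversely, let $A$ be symmetric. Raikov's theorem [Pa] states that $r_A(h^**h)=\sup_\pi\|\pi(h)\|^2$, where $\pi$ runs over the ∗-representations of $A$. By Lemma 7, $r_A(h)\le\|h\|_1$ for $h=h^*\in C_c$.

Choose such an $h$ with $1_{K^{m+2}}\le h\le1_{K^{m+3}}$. From $1_{K^{a+1}}*1_{K^{b+1}}\ge|K|\,1_{K^{a+b}}$ we get, by induction, $h^{*n}\ge|K|^{n-1}1_{K^{nm+2}}$. Therefore
$$\limsup_n\|1_{K^n}\|^{1/n}\le\big(r_A(h)/|K|\big)^{1/m}\le\big(|K^{m+3}|/|K|\big)^{1/m}.$$
Letting $m\to\infty$ gives (S).

Finally, in a symmetric Banach ∗-algebra every primitive ideal is the kernel of a topologically irreducible ∗-representation [Le]. Together with Theorem 3(a) and Lemma 7, this gives the Wiener property under (D). ∎

## 7. Failure at $p=\infty$

**Proposition 8.** *There is a weight $w(n)\le(1+|n|)^2$ on $\mathbb Z$ such that $A=\ell^\infty_w$ is a translation-invariant convolution subalgebra of $\ell^1$ that is neither regular nor inverse-closed in $\ell^1$.*

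*Proof.* Put $v(n)=(1+|n|)^{-2}$ and $N_j=2^{j^2}$. Define
$$f=\sum_{j\ge1}4^{-j}\delta_{N_j},\qquad u=v*\sum_{k\ge0}(k+1)^{-2}f^{*k},\qquad w=1/u .$$
Then $\|f\|_1=1/3$, $v\le u\in\ell^1$, $u*u\le Cu$ and $f\le4u$. So $A\subset\ell^1$ is an algebra containing $f$ and all the $\delta_n$.

Fix $n\ge1$, and take $j\ge2$ so large that $N_{j+1}>nN_j$. We have
$$u(nN_j)\le\sum4^{-(i_1+\dots+i_k)}\,v(nN_j-N_{i_1}-\dots-N_{i_k}),$$
where the sum runs over all finite words $(i_1,\dots,i_k)$ of positive integers. We split the words into three classes.

* Words with exactly $n$ letters equal to $j$ and all other letters smaller. They contribute at most $4^{-jn}\sum_{m\ge0}\binom{n+m}n3^{-m}=4^{-jn}(3/2)^{n+1}$.
* Other words of length greater than $2^j$. They contribute at most $3^{-2^j}$.
* The remaining words. Here the $N_i$ with $i<j$ add up to at most $2^jN_{j-1}\le N_j/2$, and the other $N_i$ add up to a multiple of $N_j$ different from $nN_j$. So $v\le4N_j^{-2}$ for each such word, and they contribute at most $6N_j^{-2}$.

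The last two contributions are $o(4^{-jn})$ as $j\to\infty$, while $f^{*n}(nN_j)\ge4^{-jn}$. Hence $\|wf^{*n}\|_\infty\ge(2/3)^{n+1}$, and
$$r_A(f)\ge2/3>\|f\|_1 .$$
So $A$ is not inverse-closed, and the circle is a proper closed subset of its spectrum. Only the zero element has a Fourier transform vanishing on the whole circle, so $A$ is not regular. ∎
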